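\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Zeros and mean growth of solutions]
{Zeros and mean growth of solutions of\\ higher order linear differential equations}
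\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carleson measure, disconjugacy, Hardy space, linear differential equation}
\subjclass[2020]{Primary 30H10, 34M10}

\begin{abstract}
Nehari's disconjugacy criterion is extended to linear differential equations of any order $k$
in the unit disc, in the form of a bound for the number of zeros of solutions.
Under a Carleson measure condition on the coefficients, the zero-sequences of solutions are shown to be exactly
the unions of $k-1$ uniformly separated sequences, and the solutions themselves are characterized.
A question of Gr\"ohn, Huusko and R\"atty\"a on the Hardy-Stein-Spencer formula for higher derivatives
is settled: the best constant is comparable to $p$ for $0<p\le2$. This leads to a coefficient condition for $H^p$ solutions
which is of the optimal order for every $0<p<\infty$.
\end{abstract}

\maketitle


\section{Introduction}

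The size of the coefficients of a linear differential equation limits both how often its solutions
vanish and how fast they grow. In the unit disc $\D$ this principle is best understood for
\begin{equation}\label{eq:de2}
  f''+Af=0,
\end{equation}
where $A$ is analytic. Nehari \cite{N} proved that no non-trivial solution has two zeros if
$|A(z)|(1-|z|^2)^2\le1$ in $\D$, and Hille \cite{Hi} showed that the constant one cannot be increased.
Any finite bound makes the zeros separated in the hyperbolic metric \cite{S}.
Estimates for the number of zeros in terms of radial majorants of $|A|$ can be found in \cite{CS}.
Gr\"ohn and Nicolau \cite{GN} proved that the zeros are uniformly separated if
$|A(z)|^q(1-|z|^2)^{2q-1}$ is the density of a Carleson measure for some $0<q<\infty$,
and for $q=2$ every uniformly separated sequence occurs \cite{G1}.

The proof in \cite{GN} rests on the fact that Nehari's condition fails somewhere on the geodesic
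between any two zeros. This comes from Sturm comparison, which is not available for
\begin{equation}\label{eq:dek}
  f^{(k)}+A_{k-1}f^{(k-1)}+\dots+A_1f'+A_0f=0
\end{equation}
when $k\ge3$. Equation \eqref{eq:dek} is called disconjugate if its non-trivial solutions have at most $k-1$ zeros.
Disconjugacy in $\D$ was studied by Hadass \cite{Ha}, Kim \cite{K1,K2} and Lavie \cite{L}. The sufficient conditions
known to us are either more restrictive near the boundary than Nehari's, or rule out only
pairs of zeros of multiplicity $k/2$. Gr\"ohn, Huusko and R\"atty\"a \cite[Theorem~1]{GHR} obtained separation
results for the zeros of the maximal multiplicity $k-1$; they gave the details for $k=3$.

The study of solutions in Hardy spaces goes back to Pommerenke \cite{P}. For fixed~$p$, all solutions
lie in $H^p$ if the coefficients induce a small enough Carleson measure \cite{C,R}. To remove the smallness assumption,
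it was asked in \cite[Question~1]{GHR} whether the $H^p$ norm admits an estimate of Hardy-Stein-Spencer type in terms of $f''$, with a constant
that tends to zero with $p$. For \eqref{eq:de2}, Gr\"ohn \cite{G2} later reached the intended conclusion without answering this question.
He showed that the solutions are of the form $Be^g$, where $B$ is an interpolating
Blaschke product and $g\in\BMOA$, and hence belong to some Hardy space.

In this paper we treat all zeros of solutions of equations of all orders, answer the question in \cite{GHR},
and find how the Hardy exponent depends on the coefficients. There are two main tools. Zeros are counted by the degree of a
higher order version of the Ahlfors-Weill extension \cite{AW}. Integral means are estimated by a
monotonicity formula for the vector formed by a function and its first $k-1$ derivatives.


\section{Main results}

Throughout, $k\ge2$, and the coefficients of \eqref{eq:dek} belong to the space $\HH(\D)$ of analytic functions in $\D$.
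The area measure $m$ is normalized by $m(\D)=1$, and we write
\[
  \delta(z)=1-|z|^2,\qquad d\lambda=\delta^{-2}\,dm,\qquad \vp_a(z)=\frac{a-z}{1-\ol az},\qquad x^+=\max\{x,0\}.
\]
A positive measure $\mu$ on $\D$ is a Carleson measure if
$\nm{\mu}=\sup_{a\in\D}\int_\D|\vp_a'|\,d\mu$ is finite. The constants implicit in $\lesssim$ and $\asymp$
depend only on $k$, unless otherwise stated. Zeros are always counted with multiplicities, and $n(r,f)$ is the number of zeros of $f$ in $|z|<r$.
The size of the coefficients is measured by
\[
  \alpha(z)=(1-|z|^2)\max_{0\le j<k}|A_j(z)|^{1/(k-j)},\quad z\in\D.
\]

\begin{theorem}\label{th:count}
There are constants $\e_k>0$ and $C_k>0$ such that every non-trivial solution $f$ of \eqref{eq:dek} satisfies
\begin{equation}\label{eq:count}
  n(r,f)\le k-1+C_k\int_{|z|<\frac{1+r}2}\big(\alpha(z)-\e_k\big)^+\,d\lambda(z),\quad 0<r<1.
\end{equation}
In particular, \eqref{eq:dek} is disconjugate if $|A_j(z)|(1-|z|^2)^{k-j}\le\e_k^{k-j}$ for all $j$ and $z$.

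For \eqref{eq:de2}, the threshold $\e_2$ can be replaced by any $0<\e<1$, with a constant depending only on $\e$,
but it cannot be replaced by $1$.
\end{theorem}

Thus only the region where the condition of Nehari type fails can produce more than $k-1$ zeros.
Theorem~\ref{th:count} is proved in Section~\ref{sec:count}.

A sequence $\{z_n\}\subset\D$ is separated if $\inf_{n\ne l}|\vp_{z_n}(z_l)|>0$. It is uniformly separated if, in addition,
$\sup_{a\in\D}\sum_n(1-|\vp_a(z_n)|)<\infty$; see \cite[Chapter~VII]{Ga}. Finite and empty sequences are allowed.

\begin{theorem}\label{th:sep}
There is a constant $\e_k'>0$ for which the following assertions hold.
\begin{enumerate}
\item[\rm(i)] If $\alpha$ is bounded, then the zero-sequence of each non-trivial solution of \eqref{eq:dek}
is a union of $k-1$ separated sequences.
\item[\rm(ii)] If $(\alpha-\e_k')^+\,\delta^{-1}\,dm$ is a Carleson measure, then it is a union of $k-1$ uniformly separated sequences.
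This is the case if, for some $0<q<\infty$,
\begin{equation}\label{eq:q}
  |A_j(z)|^q(1-|z|^2)^{q(k-j)-1}\,dm(z),\quad j=0,\dots,k-1,
\end{equation}
are Carleson measures.
\item[\rm(iii)] Every union of $k-1$ uniformly separated sequences is the zero-sequence of a solution of an
equation \eqref{eq:dek} for which \eqref{eq:q} are Carleson measures with $q=2$.
\end{enumerate}
\end{theorem}

In \cite[Theorem~1]{GHR}, the zeros of maximal multiplicity are shown to form a finite union of separated sequences
if $\alpha$ is bounded, and a finite union of uniformly separated sequences if \eqref{eq:q} are Carleson measures for $q=1$.
Theorem~\ref{th:sep} covers all zeros, weakens the second hypothesis, and gives the optimal number of sequences.
Part~(i) is of a local nature and could also be derived from classical disconjugacy criteria; the substance is in (ii).
For \eqref{eq:de2}, the statements concerning \eqref{eq:q} are the results of \cite{G1,GN} quoted above.

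We turn to Hardy spaces. The Hardy-Stein-Spencer formula reads
\begin{equation}\label{eq:hss}
  \nm{f}_{H^p}^p=|f(0)|^p+\frac{p^2}2\int_\D|f(z)|^{p-2}|f'(z)|^2\log\frac1{|z|}\,dm(z).
\end{equation}
For $f\in\HH(\D)$, $f\not\equiv0$, let $P_f$ be the Taylor polynomial of $f$ of order $k-1$ at the origin, and let
\[
  I_{p,k}(f)=\int_\D|f(z)|^{p-2}|f^{(k)}(z)|^2(1-|z|^2)^{2k-1}\,dm(z).
\]
Question~1 in \cite{GHR} asks whether
\begin{equation}\label{eq:question}
  \nm{f}_{H^p}^p\le C(p)\,I_{p,2}(f)+|f(0)|^p+|f'(0)|^p
\end{equation}
holds for all such $f$, with $C(p)\to0$ as $p\to0^+$.

\begin{theorem}\label{th:hss}
Let $f$ range over the non-trivial functions in $\HH(\D)$.
\begin{enumerate}
\item[\rm(i)] There is a constant $C_k>0$ such that, for all $0<p\le2$,
\[
  \nm{f}_{H^p}^p\le\nm{P_f}_{H^2}^p+C_k\,p\,I_{p,k}(f).
\]
\item[\rm(ii)] For all $0<p<\infty$, we have $\nm{f}_{H^p}^p\lesssim I_{p,k}(f)+\sum_{j=0}^{k-1}|f^{(j)}(0)|^p$.
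\item[\rm(iii)] The estimate reverse to {\rm(ii)} holds if and only if $p>2-2/k$.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)} the comparison constants depend on $k$ and $p$.
\end{theorem}

For general $f$, \cite[Theorem~4]{GHR} gives (ii) for $p\le2$ and its reverse for $p\ge2$.
Theorem~\ref{th:hss} determines the full range of both estimates, and it settles the question.

\begin{corollary}\label{cor:question}
For $0<p\le2$, inequality \eqref{eq:question} holds, and the smallest admissible constant satisfies $C(p)\asymp p$.
For $p>2$, no constant is admissible.
\end{corollary}

The order $p^2$, which appears in \eqref{eq:hss} and was obtained in \cite{GHR} for a class of zero-free functions, is therefore
not valid in general. These results are proved in Section~\ref{sec:hardy}. To apply them to \eqref{eq:dek}, define
\[
  d\mu_A(z)=\sum_{j=0}^{k-1}|A_j(z)|^2(1-|z|^2)^{2(k-j)-1}\,dm(z).
\]

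\begin{theorem}\label{th:growth}
There are constants $c_k,C_k>0$ such that the following assertions hold for every $0<p<\infty$.
\begin{enumerate}
\item[\rm(i)] If $\mu_A(\D)<\infty$, then all solutions of \eqref{eq:dek} are in the Nevanlinna class.
\item[\rm(ii)] If $p(1+p)\nm{\mu_A}\le c_k$, then all solutions of \eqref{eq:dek} are in $H^p$.
\item[\rm(iii)] Some equation \eqref{eq:dek} with $p(1+p)\nm{\mu_A}\le C_k$ has a solution outside $H^p$.
\end{enumerate}
\end{theorem}

For \eqref{eq:de2}, part (i) was raised as a problem in \cite[Section~2.1]{GNR}, where it was proved for zero-free solutions.
The point of (ii), compared with \cite{C,G2,R}, is the optimal dependence on~$p$. In particular, the solutions of an equation of any order lie in
some Hardy space whenever $\mu_A$ is a Carleson measure. Our last result identifies these solutions, and extends
Gr\"ohn's factorization \cite[Theorem~1]{G2} from \eqref{eq:de2} to \eqref{eq:dek}.

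\begin{theorem}\label{th:fact}
A non-trivial $f\in\HH(\D)$ solves some equation \eqref{eq:dek} with $\nm{\mu_A}<\infty$ if and only if
$f=B_1\cdots B_{k-1}\,e^g$, where $g\in\BMOA$ and each $B_i$ is a Blaschke product with uniformly separated zeros.
\end{theorem}

Apart from the threshold for \eqref{eq:de2} in Theorem~\ref{th:count}, we do not determine the best numerical values of the constants.

In the proofs, $\T=\partial\D$, $D(z,r)$ is a Euclidean disc, $f_r(z)=f(rz)$, and
\[
  N_f(z)=\bigg(\sum_{j=0}^{k-1}\delta(z)^{2j}|f^{(j)}(z)|^2\bigg)^{1/2}.
\]
If $f$ is a non-trivial solution of \eqref{eq:dek}, then $N_f>0$ in $\D$, and $f_r$ solves the equation with coefficients $r^{k-j}A_j(rz)$.


\section{Number of zeros of solutions}\label{sec:count}

Let $\rho$ be the hyperbolic distance with the line element $30\,|dz|/\delta(z)$, and let $\Delta(b,R)=\{z:\rho(z,b)<R\}$.
The normalization is chosen so that
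\begin{equation}\label{eq:discs}
  \ol{D(b,\delta(b)/100)}\subset\Delta(b,1),\qquad \Delta(b,9)\subset D\big(0,(1+|b|)/2\big),\quad b\in\D.
\end{equation}

Let $U\subset\C$ be bounded and open, and let $\Phi:\ol U\to\C$ be continuous and non-vanishing on $\partial U$.
We denote the Brouwer degree of $\Phi$ over the value $0$ by $\deg(\Phi,U)$; see \cite{FG}.
The degree is additive in $U$, is unchanged when $\Phi$ is multiplied by a positive continuous function, satisfies Rouch\'e's theorem,
and equals the winding number of $\Phi|_{\partial U}$ if $U$ is a disc. If $\Phi$ is Lipschitz with Jacobian $J_\Phi$,
$|\Phi|<\eta$ in $U$ and $|\Phi|=\eta$ on $\partial U$, then
\begin{equation}\label{eq:degree}
  \deg(\Phi,U)=\frac1{\eta^2}\int_UJ_\Phi\,dm.
\end{equation}

For a non-trivial solution $f$ of \eqref{eq:dek}, write $N=N_f$ and
\[
  \Psi_0(z)=\ol z^{\,k-1}f(z),\qquad
  \Psi_1(z)=\sum_{j=0}^{k-1}\frac{f^{(j)}(z)}{j!}\,\ol z^{\,k-1-j}\,\delta(z)^j.
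\]
Up to the factor $\ol z^{\,k-1}$, the number $\Psi_1(z)$ is the value at $1/\ol z$ of the Taylor polynomial of $f$ centered at $z$.
For $k=2$, this is the expression used by Ahlfors and Weill \cite{AW}. At the points where $\alpha\le1$, equation \eqref{eq:dek} gives
\begin{equation}\label{eq:grad}
  \delta^k|f^{(k)}|\le k\,\alpha N,\qquad \delta\,|\nabla N|\lesssim N,\qquad |\Psi_i|+\delta\,|\nabla\Psi_i|\lesssim N,\quad i=0,1.
\end{equation}

\begin{lemma}\label{lem:local}
There are $\e,\eta\in(0,1)$, depending only on $k$, with the following property. Suppose that $\alpha\le\e$ in $\Delta(b,1)$, that $i\in\{0,1\}$, and that
$b$ belongs to a component $U$ of $\{|\Psi_i|<\eta N\}$. Then $\ol U\subset\Delta(b,1)$, and if $i=1$, then $\deg(\Psi_1,U)\le0$.
For \eqref{eq:de2}, any $0<\e<1$ will do, with $\eta=\eta(\e)$.
\end{lemma}

\begin{proof}
Normalize $N(b)=1$, and write $d=\delta(b)$ and $z=b+d\tau$, where $|\tau|\le1/100$. By \eqref{eq:discs} and \eqref{eq:grad},
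we have $K^{-1}\le N(z)\le K$ for some $K=K(k)\ge1$. For the inclusion, it suffices to find a circle $|\tau|=s<1/100$ on which $|\Psi_i|\ge K\eta$.
We use the following consequence of Montel's theorem. If a bounded family of analytic functions in $|\tau|<1/100$ does not have the zero function in its
closure for locally uniform convergence, then there is $c>0$ such that every member has modulus at least $c$ on some circle $|\tau|=s$.

Since $|b|+d\ge1$ and $N(b)=1$, this applies to the family of all functions $\tau\mapsto z^{k-1}f(z)$ arising in this way.
The case $i=0$ follows for all $\e<1$ and all small $\eta$.

Let $i=1$, and let $P$ be the Taylor polynomial of $f$ of order $k-1$ at $b$. Then $P(z)=\sum_{j<k}c_j\tau^j$ with $\sum|c_j|\asymp1$.
By \eqref{eq:grad} and integration, $d^j|f^{(j)}(z)-P^{(j)}(z)|\lesssim\e$ for $j<k$. If $f$ is replaced by $P$ in the definition of $\Psi_1$,
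then Taylor's formula shows that the result is
\[
  \ol z^{\,k-1}P(1/\ol z)=R(\ol\tau),\quad\text{where}\quad R(w)=\sum_{j=0}^{k-1}c_j(\ol b+dw)^{k-1-j}(1-bw)^j.
\]
Hence $|\Psi_1(z)-R(\ol\tau)|\lesssim\e$. The substitution $(u,w)\mapsto(\ol bu+dw,\,u-bw)$ has bounded entries and determinant $-1$,
so the coefficient vector of $R$ has norm comparable to one. Therefore $|R|\ge c$ on some circle $|\tau|=s$, where $c=c(k)>0$.
Fix a small $\eta\le c/(2K)$, and then take $\e$ so small that $|\Psi_1(z)-R(\ol\tau)|<\eta/K$. Now $|\Psi_1|\ge K\eta$ on this circle.
On $\partial U$ we have $|\Psi_1|=\eta N>|\Psi_1-R(\ol\tau)|$. By Rouch\'e's theorem, $\deg(\Psi_1,U)$ equals the degree of the anti-analytic function
$z\mapsto R(\ol\tau)$, which is non-positive.

Finally, consider \eqref{eq:de2} and any $\e<1$. Here $\Psi_1=\ol zf+\delta f'$, and
\[
  \delta\,\partial\Psi_1=-\delta^2Af,\qquad \delta\,\ol\partial\Psi_1=f-z\Psi_1,\qquad N\le2|f|+|\Psi_1|.
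\]
If $\eta$ is small in terms of $\e$, it follows that
\begin{equation}\label{eq:jac}
  \delta\big(|\ol\partial\Psi_1|-|\partial\Psi_1|\big)\ge(1-\e^2)N/4
\end{equation}
at those points of $\Delta(b,1)$ where $|\Psi_1|<\eta N$. By Cauchy's estimates and Taylor's formula at $b$, we get
$|\Psi_1(z)|\ge(1-\e^2)|\tau|/4-C|\tau|^2-\eta$ for $|\tau|\le1/200$, with an absolute constant $C$. Choosing first $s$ and then $\eta$ small, we obtain the required circle.
The Jacobian of $\Psi_1$ is negative in $U$ by \eqref{eq:jac}, and so $\deg(\Psi_1,U)\le0$.
\end{proof}

For the rest of this section, $\e$ and $\eta$ are as in Lemma~\ref{lem:local}, and comparison constants may depend on them.

\begin{proposition}\label{prop:degree}
Suppose that the coefficients of \eqref{eq:dek} are analytic in $\ol\D$, and that $f$ is a solution with no zeros on $\T$.
Let $E$ be the set of points in $\D$ whose $\rho$-distance to $\Omega=\{\alpha>\e\}$ is less than $5$.
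Then $f$ has at most $k-1+C\lambda(E)$ zeros in $\D\setminus E$, where $C=C(k,\e)$.
\end{proposition}

\begin{proof}
The set $\Omega$ is relatively compact in $\D$. Let $s(z)=\rho(z,\Omega)$, with $s\equiv\infty$ if $\Omega$ is empty, and define
\[
  \chi=\min\{1,(s-3)^+\},\qquad \Phi=\frac{(1-\chi)\Psi_0+\chi\Psi_1}{N}.
\]
Then $\Phi$ is Lipschitz in $\ol\D$, and $\Phi=\ol z^{\,k-1}f/|f|$ on $\T$. If $n$ is the number of zeros of $f$ in $\D$, then
\begin{equation}\label{eq:sumdeg}
  n-(k-1)=\deg(\Phi,\D)=\sum_U\deg(\Phi,U),
\end{equation}
where $U$ runs over the finitely many components of $\{|\Phi|<\eta\}$ that contain a zero of $\Phi$. There are three cases.

If $U$ contains a point $b$ with $s(b)\ge5$, then $\alpha\le\e$ and $\Phi=\Psi_1/N$ in $\Delta(b,1)$. By Lemma~\ref{lem:local}, $\deg(\Phi,U)\le0$.

If $s\le3$ in $U$, then $U\subset E$ and $\Phi=\ol z^{\,k-1}f/N$ in $\ol U$. Thus $\deg(\Phi,U)$ is at most the number of zeros of $f$ in $U$.

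In the remaining case, $U\subset E$ and $s>3$ somewhere in $U$. If $U$ contained a point $b$ with $s(b)=2$, then we would have $\alpha\le\e$ and $\Phi=\Psi_0/N$
in $\Delta(b,1)$, and Lemma~\ref{lem:local} would give $U\subset\Delta(b,1)\subset\{s<3\}$. Hence $s>2$ throughout $U$ by connectedness.
Now \eqref{eq:grad} yields $|\nabla\Phi|\lesssim1/\delta$ almost everywhere in $U$, and $\deg(\Phi,U)\lesssim\lambda(U)$ by \eqref{eq:degree}.

As the components are disjoint, the assertion follows from \eqref{eq:sumdeg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
We prove \eqref{eq:count} with an arbitrary threshold $0<\e'<\e$, and with a constant depending on $k$, $\e$ and $\e'$.
Since $n(r,f)$ is left continuous, we may assume that $f$ has no zeros on $|z|=r$.
Let $\{w_\nu\}$ be a maximal subset of $\{w:|w|<r,\ \alpha(w)>\e\}$ with mutual $\rho$-distances at least one, and put
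\[
  M_\nu=\sup_{\Delta(w_\nu,8)}\alpha>\e.
\]

First, $f$ has $O(M_\nu)$ zeros in $\Delta(w_\nu,6)$. Indeed, let $t=\delta(w_\nu)/(1+M_\nu)$ and $X=(f,tf',\dots,t^{k-1}f^{(k-1)})$.
Then $|X'|\lesssim|X|/t$ in $\Delta(w_\nu,8)$ by \eqref{eq:dek}. Gronwall's inequality and Cauchy's estimates give
\[
  \sup_{\Delta(w_\nu,8)}|f|\le e^{CM_\nu}|X(w_\nu)|\lesssim e^{CM_\nu}\sup_{\Delta(w_\nu,1)}|f|,
\]
and the claim follows from Jensen's formula.

Second, apply Proposition~\ref{prop:degree} to $f_r$. Its equation has the size function
\[
  \alpha_r(z)=\frac{r\,\delta(z)}{\delta(rz)}\,\alpha(rz)\le\alpha(rz).
\]
Let $z$ belong to the corresponding set $E$, and choose $z'$ with $\rho(z,z')<5$ and $\alpha_r(z')>\e$. Then $\rho(rz',w_\nu)<1$ for some $\nu$.
By the Schwarz-Pick lemma and the inequality $\e<M_\nu\,\delta(z')/\delta(rz')$, we have
\begin{equation}\label{eq:Enu}
  rz\in\Delta(w_\nu,6),\qquad \delta(z)\gtrsim\delta(w_\nu)/M_\nu.
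\end{equation}
The points $z$ satisfying the first condition lie in a sector with vertex $0$ and opening $O(\delta(w_\nu))$. Integration in polar coordinates shows that
the set defined by \eqref{eq:Enu} has $\lambda$-measure $O(M_\nu)$. The zeros of $f_r$ in $E$ were counted in the first step, and so
\begin{equation}\label{eq:discrete}
  n(r,f)\le k-1+C\sum_\nu M_\nu.
\end{equation}

Third, let $\alpha(w)=M_\nu$ with $\rho(w,w_\nu)\le8$, and let $\theta=(1-\e'/\e)/100$. Since $\alpha/\delta$ is subharmonic, the mean of $\alpha$ over
$D(w,\theta\delta(w))$ is at least $(1-2\theta)M_\nu$. The mean of $(\alpha-\e')^+$ is then at least $(1-2\theta-\e'/\e)M_\nu$, and therefore
\[
  M_\nu\le C(\e,\e')\int_{\Delta(w_\nu,9)}(\alpha-\e')^+\,d\lambda.
\]
The discs $\Delta(w_\nu,9)$ have bounded overlap and lie in $|z|<(1+r)/2$. Thus \eqref{eq:discrete} gives \eqref{eq:count}.
The failure of the threshold $1$ is shown in the example below.
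\end{proof}

\begin{example}
For $\gamma>0$, Hille's equation \cite{Hi} is \eqref{eq:de2} with $A(z)=(1+4\gamma^2)/(1-z^2)^2$. Its solution
$f(z)=\sqrt{1-z^2}\,\sin\big(\gamma\log\frac{1+z}{1-z}\big)$ satisfies $n(r,f)\sim\frac{2\gamma}\pi\log\frac1{1-r}$ as $r\to1^-$.
In the coordinates $x+i\theta=\log\frac{1+z}{1-z}$, we have $\alpha=\sqrt{1+4\gamma^2}\,\cos\theta$ and $d\lambda=dx\,d\theta/(4\pi\cos^2\theta)$.
The function $(\alpha-1)^+$ is at most $2\gamma^2$, and it vanishes unless $|\tan\theta|<2\gamma$. With the threshold $1$, the integral in \eqref{eq:count}
is therefore $O\big(\gamma^3\log\frac4{1-r}\big)$. Letting $r\to1^-$ and then $\gamma\to0^+$, we see that no constant is admissible.\hfill$\diamond$
\end{example}


\section{Separation of zeros}\label{sec:sep}

As in \cite{GHR,GNR}, we pass from one estimate to a uniform family of estimates by a conformal change of variable.
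The following lemma is based on Bol's identity \cite{Bo}.

\begin{lemma}\label{lem:bol}
Let $f$ solve \eqref{eq:dek}, and let $a\in\D$. Then $h_a(z)=(1-\ol az)^{k-1}f(\vp_a(z))$ solves an equation of the same form, whose analytic coefficients $\widetilde A_i$ satisfy
\[
  \delta^{k-i}|\widetilde A_i|\lesssim\sum_{j=i}^{k-1}\big(\delta^{k-j}|A_j|\big)\circ\vp_a,\quad i=0,\dots,k-1.
\]
In particular, $\nm{\mu_{\widetilde A}}\lesssim\nm{\mu_A}$.
\end{lemma}

\begin{proof}
Let $\beta=\ol a/(1-\ol az)$ and $F_j=(1-\ol az)^{k-1}(\vp_a')^j\,(f^{(j)}\circ\vp_a)$. Since $F_{j+1}=F_j'+(k-1-2j)\beta F_j$ and $\beta'=\beta^2$, we have
$F_j=\sum_{i\le j}c_{ij}\beta^{j-i}h_a^{(i)}$, where the constants $c_{ij}$ depend only on $k$, and $c_{jj}=1$. The map $f\mapsto h_a$ is a bijection of the
polynomials of degree less than $k$. The expression for $F_k$ thus annihilates these polynomials, and hence $F_k=h_a^{(k)}$. By \eqref{eq:dek},
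\[
  h_a^{(k)}+\sum_{j=0}^{k-1}(A_j\circ\vp_a)(\vp_a')^{k-j}F_j=0.
\]
The estimate follows from $\delta|\beta|\le2$ and $\delta|\vp_a'|=\delta\circ\vp_a$. For the last assertion, note that
$\nm{\mu_A}=\sup_{b\in\D}\int_\D\sum_j(\delta^{k-j}|A_j|)^2\,(\delta\circ\vp_b)\,d\lambda$, and that $\lambda$ is conformally invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sep}]
(i) If $\theta>0$ is small in terms of $k$ and $\sup\alpha$, then for every $b\in\D$ the function $z\mapsto f(b+\theta\delta(b)z)$ solves an equation whose size function is at most $\e_k$.
By Theorem~\ref{th:count}, there is $\sigma>0$ such that every disc $\Delta(b,\sigma)$ contains at most $k-1$ zeros of $f$. Enumerate the zeros, and assign to each in turn
one of $k-1$ colors, avoiding the colors of the at most $k-2$ earlier zeros at distance less than $\sigma$. Each color class is separated.

(ii) We may assume $\e_k<1$. By Lemma~\ref{lem:bol}, the size function of the equation for $h_a$ satisfies
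$\widetilde\alpha\le K\max\{\alpha,\alpha^{1/k}\}\circ\vp_a$ for some $K=K(k)\ge1$. Put $\e_k'=(\e_k/K)^k/2$. Then $\widetilde\alpha\le\e_k$
wherever $\alpha\circ\vp_a\le2\e_k'$, and hence $(\widetilde\alpha-\e_k)^+\lesssim(\alpha\circ\vp_a-\e_k')^+$.
Let $\{z_n\}$ be the zero-sequence of $f$. Integrating \eqref{eq:count} for $h_a$ over $0<r<1$, we obtain
\[
  \sum_n\big(1-|\vp_a(z_n)|\big)\lesssim1+\int_\D(\widetilde\alpha-\e_k)^+\,\delta\,d\lambda
  \lesssim1+\int_\D|\vp_a'|\,\frac{(\alpha-\e_k')^+}{\delta}\,dm,
\]
which is bounded in $a$. Moreover, $\alpha$ is bounded, because by subharmonicity
\[
  \alpha(a)\lesssim\int_{\Delta(a,1)}\alpha\,d\lambda\lesssim1+\int_{\Delta(a,1)}|\vp_a'|\,\frac{(\alpha-\e_k')^+}{\delta}\,dm.
\]
Thus (i) applies, and the $k-1$ sequences it provides are uniformly separated. If \eqref{eq:q} are Carleson measures, then $\alpha$ is bounded by the subharmonicity of $|A_j|^q$,
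and so $(\alpha-\e_k')^+$ is at most a constant multiple of $\sum_j(\delta^{k-j}|A_j|)^q$.

(iii) This is contained in Theorem~\ref{th:fact}, which is proved in Section~\ref{sec:fact} without using (iii).
\end{proof}


\section{Hardy spaces}\label{sec:hardy}

Let $\MM_r[\,\cdot\,]$ denote the mean over the circle $|z|=r$. For $0<p<\infty$ and $g$ analytic in $\ol\D$, define
\[
  H(z,t)=1+\sum_{j=0}^{k-1}t^{2j}|g^{(j)}(z)|^2,\qquad G(y,t)=\MM_{e^{-y}}\big[H(\cdot,t)^{p/2}\big],\quad y,t\ge0.
\]
Put $\vartheta=t\,\partial/\partial t$ and $\kappa=\max\{2,\sqrt p\}$, and let
\[
  Q(y)=\big(G-yG_y+\vartheta G\big)(y,\kappa y).
\]
Note that $Q(0)=\MM_1[(1+|g|^2)^{p/2}]$. The next lemma shows that $Q$ is increasing, up to an error governed by $g^{(k)}$.

\begin{lemma}\label{lem:mono}
For $y>0$, we have
\[
  -Q'(y)\le p\,\kappa^{2k}\,y^{2k-1}\,\MM_{e^{-y}}\big[H(\cdot,\kappa y)^{p/2-1}|g^{(k)}|^2\big].
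\]
\end{lemma}

\begin{proof}
The derivative along the ray $t=\kappa y$ is $\partial_y+y^{-1}\vartheta$. When it is applied to $G-yG_y+\vartheta G$, the mixed derivatives cancel, and we get
\[
  yQ'=\vartheta G+\vartheta^2G-y^2G_{yy}.
\]
Since $\log H$ is a convex function of $\log t$, so is $H^{p/2}$, and thus $\vartheta^2G\ge0$. With $r=e^{-y}$,
\begin{equation}\label{eq:thetaG}
  \vartheta G=p\,\MM_r\Big[H^{p/2-1}\sum_{j=1}^{k-1}j\,t^{2j}|g^{(j)}|^2\Big].
\end{equation}
For fixed $t$, we have $H=|X|^2$, where $X=(1,g,tg',\dots,t^{k-1}g^{(k-1)})$ is analytic. Hence
\[
  4\,\partial\ol\partial H^{p/2}=2p\,H^{p/2-1}|X'|^2+p(p-2)H^{p/2-2}|\langle X',X\rangle|^2\le p\,\kappa^2H^{p/2-1}|X'|^2.
\]
As $G_{yy}=r^2\MM_r[4\,\partial\ol\partial H^{p/2}]$, on the ray $t=\kappa y$ this gives
\[
  y^2G_{yy}\le p\,\MM_r\Big[H^{p/2-1}\sum_{j=1}^{k}t^{2j}|g^{(j)}|^2\Big]\le\vartheta G+p\,t^{2k}\MM_r\big[H^{p/2-1}|g^{(k)}|^2\big],
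\]
which proves the lemma.
\end{proof}

In the next two results, the constants do not depend on $p$.

\begin{lemma}\label{lem:core}
Let $0<p\le2$, and let $g$ be analytic in $\ol\D$ with $P_g=0$. Then
\[
  \MM_1\big[(1+|g|^2)^{p/2}\big]-1\lesssim pJ,\quad\text{where}\quad J=\int_\D(1+N_g^2)^{p/2-1}|g^{(k)}|^2\,\delta^{2k-1}\,dm.
\]
\end{lemma}

\begin{proof}
Let $w(r)=\MM_r[(1+N_g^2)^{p/2-1}|g^{(k)}|^2]$, and choose $y_0\in[1/2,1]$ such that $r_0=e^{-y_0}$ satisfies $w(r_0)\lesssim J$.
Here $\kappa=2$, and $H(z,t)\ge1+N_g(z)^2$ whenever $t\ge\delta(z)$. Since $2y\ge1-e^{-2y}\gtrsim y$ for $0<y\le1$, Lemma~\ref{lem:mono} yields
\[
  Q(0)-Q(y_0)\lesssim p\int_0^{y_0}y^{2k-1}w(e^{-y})\,dy\lesssim pJ.
\]

It remains to show that $Q(y_0)-1\lesssim pJ$. Fix $t=2y_0\in[1,2]$, and write $S=H-1$ and $\psi(s)=s(1+s)^{p/2-1}$. The function $\psi$ is increasing.
If $g^{(k)}=\sum b_nz^n$, then on $|z|=r$ we have
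\[
  |g^{(j)}|\le\sum_{n=0}^\infty\frac{|b_n|r^{n+1}}{n+1}\lesssim r\,\MM_r\big[|g^{(k)}|^2\big]^{1/2},\quad 0\le j<k,
\]
because $P_g=0$. Thus $S^*=\max_{|z|=r}S\lesssim r^2\MM_r[|g^{(k)}|^2]$, and on $|z|=r$,
\begin{equation}\label{eq:psi}
  \psi(S)\le\psi(S^*)\lesssim r^2(1+S^*)^{p/2-1}\MM_r\big[|g^{(k)}|^2\big]\le r^2w(r).
\end{equation}
By \eqref{eq:thetaG} and \eqref{eq:psi}, $\vartheta G(y_0,t)\lesssim p\,w(r_0)$. Moreover,
$|\partial_rH^{p/2}|\lesssim pH^{p/2-1}(S+S^{1/2}|g^{(k)}|)$, so \eqref{eq:psi} and the Cauchy-Schwarz inequality give
\[
  \big|\partial_r\MM_r[H^{p/2}]\big|\lesssim p\,\MM_r[\psi(S)]+p\,\MM_r[\psi(S)]^{1/2}w(r)^{1/2}\lesssim p\,r\,w(r).
\]
Hence $|G_y(y_0,t)|\lesssim p\,w(r_0)$. Since $H(0,t)=1$, we also get $G(y_0,t)-1\lesssim p\int_0^{r_0}w(r)\,r\,dr\lesssim pJ$.
These three bounds complete the proof.
\end{proof}

\begin{proposition}\label{prop:strong}
If $0<p\le2$ and $f\not\equiv0$ is analytic in $\ol\D$, then
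\[
  \nm{f}_{H^p}^p\le\nm{P_f}_{H^2}^p+C_k\,p\int_\D N_f^{p-2}|f^{(k)}|^2\,\delta^{2k-1}\,dm.
\]
\end{proposition}

\begin{proof}
Write $P=P_f$ and $g=f-P$. By homogeneity, it suffices to assume $\nm{P}_{H^2}\le1$ and to prove the estimate with $1$ in place of $\nm{P}_{H^2}^p$.
Then $|P|\le\sqrt k$ and $N_f^2\lesssim1+N_g^2$, so the integral in the claim dominates the quantity $J$ in Lemma~\ref{lem:core}.

Since $g$ vanishes to order $k$ at the origin, the function $h=\ol Pg$ on $\T$ extends analytically to $\ol\D$ with $h(0)=0$.
Let $Y=(1+|g|^2)^{p/2}-1$, and note that $Y\ge\frac p2\log(1+|g|^2)$. We claim that on $\T$,
\begin{equation}\label{eq:pointwise}
  |f|^p+p\log|1-h|\le1+\frac p2\big(|P|^2-1\big)+C(k)\,Y.
\end{equation}
If $|g|\le1$, add the inequalities
\[
  |f|^p\le1+\frac p2\big(|P|^2-1+2\re h+|g|^2\big),\qquad p\log|1-h|\le\frac p2\big({-2\re h}+|h|^2\big),
\]
and use $|h|^2\le k|g|^2$ and $p|g|^2\le4Y$. If $|g|>1$, then $p\lesssim Y$. Both $|f|^2$ and $|1-h|^2$ are at most $(k+1)(1+|g|^2)$, and so
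\[
  |f|^p\le1+\frac{kp}2+(k+1)Y,\qquad p\log|1-h|\le\frac p2\log(k+1)+Y.
\]
This proves \eqref{eq:pointwise}. Now $\MM_1[\log|1-h|]\ge0$ and $\MM_1[|P|^2]\le1$. Integrating \eqref{eq:pointwise} and applying Lemma~\ref{lem:core}, we obtain the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hss}]
A change of variable shows that $I_{p,k}(f_r)\le I_{p,k}(f)$ for all $p>0$.

(i) Apply Proposition~\ref{prop:strong} to $f_r$, use $N_{f_r}\ge|f_r|$, and let $r\to1^-$.

(ii) In the rest of the proof, constants may depend on $p$. By (i), we may assume $p>2$. Suppose first that $f$ is analytic in $\ol\D$.
Take $g=Tf$ with $T>0$ in Lemma~\ref{lem:mono}, and integrate over $0<y<1$. By Cauchy's estimates, $Q(1)\lesssim(1+T\max_{|z|\le1/2}|f|)^p$.
Dividing by $T^p$ and letting $T\to\infty$, we get
\begin{equation}\label{eq:large1}
  \nm{f}_{H^p}^p\lesssim\max_{|z|\le1/2}|f|^p+\int_\D N_f^{p-2}|f^{(k)}|^2\,\delta^{2k-1}\,dm.
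\end{equation}
For each $\gamma>0$ there is $C_\gamma>0$ such that all $\phi_1,\phi_2$ in the unit ball of $H^\infty$ satisfy
\[
  N_{\phi_1}(0)^{p-2}|\phi_2(0)|^2\le\gamma+C_\gamma\int_\D|\phi_1|^{p-2}|\phi_2|^2\,dm.
\]
Otherwise Montel's theorem would produce two non-trivial analytic functions whose product vanishes identically.
Let $D_z=D(z,\delta(z)/4)$, $U(z)=\sup_{D_z}|f|$ and $V(z)=\sup_{D_z}|f^{(k)}|$. After rescaling, we find
\begin{equation}\label{eq:large2}
  N_f(z)^{p-2}|f^{(k)}(z)|^2\lesssim\gamma\,U(z)^{p-2}V(z)^2+\frac{C_\gamma}{\delta(z)^2}\int_{D_z}|f|^{p-2}|f^{(k)}|^2\,dm.
\end{equation}
The first term is handled as in \cite[Theorem~4(ii)]{GHR}. Let $f^\star$ and $\mathcal Sf$ be the non-tangential maximal function and the Lusin area function of $f$,
for a large fixed aperture. Their $L^p$ norms are at most a constant multiple of $\nm{f}_{H^p}$ \cite{Z}. Since
$\delta(z)^{2k}V(z)^2\lesssim\int_{D(z,\delta(z)/3)}|f'|^2\,dm$, Fubini's theorem and H\"older's inequality give
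\[
  \int_\D U^{p-2}V^2\,\delta^{2k-1}\,dm\lesssim\int_\T(f^\star)^{p-2}(\mathcal Sf)^2\,|d\zeta|\lesssim\nm{f}_{H^p}^p.
\]
Insert \eqref{eq:large2} into \eqref{eq:large1}, use Fubini's theorem in the last term, and take $\gamma$ small. This yields
\begin{equation}\label{eq:large3}
  \nm{f}_{H^p}^p\lesssim\max_{|z|\le1/2}|f|^p+I_{p,k}(f),
\end{equation}
which extends to all non-trivial $f\in\HH(\D)$ by dilation.

If (ii) failed, there would be functions $f_n$ with $\max_{|z|\le1/2}|f_n|=1$, $I_{p,k}(f_n)\to0$ and $P_{f_n}\to0$.
By \eqref{eq:large3}, a subsequence converges locally uniformly to some $f\not\equiv0$ with $I_{p,k}(f)=0$ and $P_f=0$.
Then $f^{(k)}\equiv0$, and so $f=P_f=0$, a contradiction.

(iii) If $p\le2-2/k$, then $I_{p,k}(z^k)=\infty$. The case $p\ge2$ is \cite[Theorem~4(ii)]{GHR}. Let $2-2/k<p<2$, so that $p>1$.
For a non-constant $F$ analytic in $|w|\le8$, put $\omega=\max_{|w|\le4}|F-F(0)|$ and $M=|F(0)|+\omega$. We show that
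\begin{equation}\label{eq:localrev}
  \int_\D|F|^{p-2}|F^{(k)}|^2\,dm\lesssim\omega^2M^{p-2}\lesssim\int_{|w|<8}|F|^{p-2}|F'|^2\log\frac8{|w|}\,dm(w).
\end{equation}
Once this is done, we take $F(w)=f(z+\delta(z)w/32)$ and integrate against $dm(z)/\delta(z)$. Fubini's theorem and \eqref{eq:hss} then give
$I_{p,k}(f)\lesssim\int_\D|f|^{p-2}|f'|^2\delta\,dm\lesssim\nm{f}_{H^p}^p$, while $|f^{(j)}(0)|\lesssim\nm{f}_{H^p}$ is clear.

If $\omega\le|F(0)|/2$, the first inequality in \eqref{eq:localrev} follows from Cauchy's estimates. Otherwise $\omega\asymp M$, and we may assume $M=1$.
Let $m_0=\max_{|w|\le2}|F|$ and $\Lambda=\log(e/m_0)$. By Jensen's formula, $F$ has $O(\Lambda)$ zeros $w_i$ in $|w|<3$. In this disc, $F$ is a finite Blaschke product
times $e^h$, where $\re h\le0$, and $\re h\ge-\Lambda$ at some point of $|w|\le2$. Harnack's inequality gives $|h^{(j)}|\lesssim\Lambda$ in $\D$ for $1\le j\le k$.
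With $W=\Lambda+\sum_i|w-w_i|^{-1}$, we obtain $|(F'/F)^{(j-1)}|\lesssim W^j$ for these $j$, and hence $|F^{(k)}/F|\lesssim W^k$ in $\D$.
Since $|F^{(k)}|\lesssim m_0$ in $\D$, $k(2-p)<2$, and $\nm{W}_{L^s(\D)}\le C(s,k)\Lambda$ for $s<2$, it follows that
\[
  \int_\D|F^{(k)}|^p\,\Big|\frac{F^{(k)}}F\Big|^{2-p}dm\lesssim m_0^p\int_\D W^{k(2-p)}\,dm\lesssim m_0^p\Lambda^2\lesssim1.
\]

For the second inequality, let $\ell$ be the real affine function tangent to $|\xi|^p$ at $\xi=F(0)$. The Hessian of $|\xi|^p$ is at least $p(p-1)|\xi|^{p-2}$.
Thus $u=|F|^p-\ell\circ F$ is a non-negative subharmonic function with $\max_{|w|\le4}u\gtrsim\omega^2M^{p-2}$. This maximum is at most three times the mean
of $u$ over $|w|=8$. That mean equals $\MM_8[|F|^p]-|F(0)|^p$, and \eqref{eq:hss} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:question}]
Let $k=2$ and $0<p\le2$. Since $\nm{P_f}_{H^2}^p\le|f(0)|^p+|f'(0)|^p$, Theorem~\ref{th:hss}(i) gives \eqref{eq:question} with $C(p)\lesssim p$.
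For $f(z)=\cos\pi z$, Jensen's formula and Jensen's inequality give $\nm{f}_{H^p}^p\ge4^p\ge1+p\log4$, while $I_{p,2}(f)\le\pi^4\cosh^2\pi$. Hence $C(p)\gtrsim p$.

If $p>2$ and $f(z)=1+sz$ with $0<s<1$, then $I_{p,2}(f)=0$ and $\nm{f}_{H^p}^p\ge(1+s^2)^{p/2}>1+s^p$.
\end{proof}


\section{Solutions in the Nevanlinna class and in Hardy spaces}\label{sec:growth}

We follow Pommerenke's scheme \cite{P} of inserting the equation into a norm estimate and applying Carleson's embedding theorem.
If $f$ solves \eqref{eq:dek}, then the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:insert}
  |f^{(k)}|^2\,\delta^{2k-1}\,dm\le N_f^2\,d\mu_A.
\end{equation}
Carleson's theorem states that $\int_\D u^2\,d\mu\lesssim\nm{\mu}\nm{u}_{L^2(\T)}^2$ for Poisson integrals $u$ \cite[Chapters~I and~VI]{Ga}.
Let $f\in H^p$, and let $u$ be the Poisson integral of $|f|^{p/2}$. Cauchy's estimates give $N_f(z)\lesssim\sup_{D_z}|f|$, and Harnack's inequality gives
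$\sup_{D_z}|f|^{p/2}\le3u(z)$. Therefore
\begin{equation}\label{eq:carleson}
  \int_\D N_f^p\,d\mu\le C(k)^{1+p}\,\nm{\mu}\,\nm{f}_{H^p}^p,\quad 0<p<\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:growth}{\rm(i)} and {\rm(ii)}]
Let $\mu_r$ be the measure associated with the equation for $f_r$. The number $|A_j(rz)|^2$ is at most the Poisson integral at $r$ of $\xi\mapsto|A_j(\xi z)|^2$.
Thus $\mu_r$ is dominated by an average of rotations of $\mu_A$, so that $\mu_r(\D)\le\mu_A(\D)$ and $\nm{\mu_r}\le\nm{\mu_A}$.
We write $g=f_r-P_{f_r}$.

(i) We may assume $\nm{P_f}_{H^2}\le1$, so that $N_{f_r}^2\lesssim1+N_g^2$. By Lemma~\ref{lem:core} and \eqref{eq:insert},
\[
  \MM_1\big[\log(1+|g|^2)\big]\le\frac2p\Big(\MM_1\big[(1+|g|^2)^{p/2}\big]-1\Big)\lesssim\int_\D(1+N_g^2)^{p/2}\,d\mu_r
\]
for $0<p\le2$. Letting $p\to0^+$, we get $\MM_r[\log^+|f|]\lesssim1+\mu_A(\D)$.

(ii) If $p\le2$, then Proposition~\ref{prop:strong}, \eqref{eq:insert} and \eqref{eq:carleson} give
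$\nm{f_r}_{H^p}^p\le\nm{P_f}_{H^2}^p+C(k)\,p\,\nm{\mu_A}\nm{f_r}_{H^p}^p$. For small $c_k$, we conclude that
\begin{equation}\label{eq:apriori}
  \nm{f}_{H^p}^p\le2\,\nm{P_f}_{H^2}^p.
\end{equation}

Let $p>2$ and $q=p/(p-1)$. The function $v(s)=\frac1{(k-1)!}\int_s^1(1-x)^{k-1}\frac{dx}x$ satisfies
$\int_0^1s^{n-1}v(s)\,ds=1/\big(n^2(n+1)\cdots(n+k-1)\big)$ for $n\in\N$. Comparing coefficients, we see that for every polynomial $h$ with $h(0)=0$,
\[
  \MM_1\big[z^{1-k}g\,\ol h\,\big]=\int_\D g^{(k)}\,\ol{h'}\,v(|z|^2)\,dm.
\]
Since $v(s)\le(1-s)^{k-1}\log(1/s)$ and the circular means of $|g^{(k)}h'|$ increase, the right-hand side is $O\big(\int_\D|g^{(k)}h'|\,\delta^k\,dm\big)$.
By \eqref{eq:insert}, H\"older's inequality, \eqref{eq:hss} and \eqref{eq:carleson},
\begin{align*}
  \Big(\int_\D|g^{(k)}h'|\,\delta^k\,dm\Big)^2
  &\le\int_\D N_{f_r}^2|h|^{2-q}\,d\mu_r\int_\D|h|^{q-2}|h'|^2\,\delta\,dm\\
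  &\lesssim\Big(\int_\D N_{f_r}^p\,d\mu_r\Big)^{2/p}\Big(\int_\D|h|^q\,d\mu_r\Big)^{1-2/p}\nm{h}_{H^q}^q\\
  &\lesssim\nm{\mu_A}\,\nm{f_r}_{H^p}^2\,\nm{h}_{H^q}^2,
\end{align*}
with constants independent of $p$. The Riesz projection has norm $O(p)$ on $L^q(\T)$ \cite[Chapter~III]{Ga}, so duality gives
$\nm{g}_{H^p}\lesssim p\,\nm{\mu_A}^{1/2}\nm{f_r}_{H^p}$. If $c_k$ is small, then $\nm{f_r}_{H^p}\le2\nm{P_f}_{H^p}$ for all $r$, and so $f\in H^p$.
\end{proof}

The extremal solutions for small $p$ have many zeros. To make $f''$ vanish at the zeros of $f$, we interpolate the derivative of an exponent,
a device also used in \cite{G1,G2}.

\begin{proof}[Proof of Theorem~\ref{th:growth}{\rm(iii)}]
Let $p_0>0$ be a small absolute constant. If $p\ge p_0$, take $f(z)=(1-z)^{-1/p}\notin H^p$, $A_0=-f^{(k)}/f$ and $A_j=0$ for $j\ge1$.
Then $|A_0(z)|\lesssim p^{-1}|1-z|^{-k}$, and hence $\nm{\mu_A}\lesssim p^{-2}$.
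For $p<p_0$, it suffices to construct, for each large $L\in\N$, an equation with $\nm{\mu_A}\lesssim L$ and a solution outside $H^{C/L}$, where $C$ is absolute.

\emph{The zeros.} Let $R$ be a large even integer. For each $R$-adic arc $I\subset\T$, of normalized length $|I|$ and with midpoint $\zeta_I$, put
\[
  z_I=\Big(1-\frac{|I|}R\Big)\zeta_I,\qquad\delta_I=\delta(z_I),\qquad K_I(z)=\frac{\delta(z)\,\delta_I^2}{|1-\ol z_Iz|^3}.
\]
The mutual hyperbolic distances of the points $z_I$ tend to infinity uniformly as $R\to\infty$. The substitution $w=\vp_z(u)$ gives
\[
  K_I(z)\asymp\int_{\Delta(z_I,1)}\frac{\delta(z)\,dm(w)}{|1-\ol wz|^3}=\int_{\Delta(\vp_z(z_I),1)}\frac{dm(u)}{|1-\ol zu|},
\]
and the last integrands are uniformly integrable. We can thus fix an absolute $R$ such that the discs $\Delta(z_I,2)$ are disjoint,
$\sum_IK_I\lesssim1$, and $\sum_{I\ne J}K_I(z_J)\le1/2$ for all $J$.

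Let $\FF$ consist of the arcs whose $R$-adic digits are even in all positions divisible by $L$. For any $R$-adic arc $J$, the arcs of $\FF$ lying $i$ generations below $J$
have total length at most $2^{-\lfloor i/L\rfloor}|J|$. Hence $\sum_{I\in\FF,\,I\subset J}|I|\le2L|J|$. Put $\sigma=\sum_{I\in\FF}K_I\lesssim1$. We claim that
\begin{equation}\label{eq:sigma}
  \nm{\sigma\,\delta^{-1}dm}\lesssim L.
\end{equation}
Let $S$ be a Carleson square with side length $\ell$ and center $z_S$. Since $\int_\D K_I\,\delta^{-1}dm\lesssim\delta_I$, the arcs with $z_I\in2S$ contribute $O(L\ell)$
to $\int_S\sigma\,\delta^{-1}dm$. For the other arcs, $|1-\ol z_Iz|\asymp|1-\ol z_Iz_S|$ on $S$, so they contribute $O(\ell\,\sigma(z_S))=O(\ell)$. This proves \eqref{eq:sigma}.

\emph{The equation.} From now on, all sums are over $\FF$. Let $B$ be the Blaschke product with zeros $z_I$, $I\in\FF$, and let $f=Be^{g+h}$, where
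\[
  g(z)=\sum_I\frac{\delta_I}{1-\ol z_Iz},\qquad h'(z)=\sum_I\frac{c_I\,\delta_I^2}{(1-\ol z_Iz)^3},\qquad h(0)=0,
\]
and the bounded sequence $c=(c_I)$ is to be chosen. Then
\[
  \frac{f'(z)}{f(z)}=\sum_I\frac{\delta_I^2}{(z-z_I)(1-\ol z_Iz)^2}+h'(z).
\]
We have $f''(z_J)=0$ exactly when the Laurent series of $f'/f$ at $z_J$ has no constant term, that is, when
\[
  c_J+\sum_{I\ne J}\frac{\delta_J\delta_I^2}{(1-\ol z_Iz_J)^3}\,c_I=-2\ol z_J-\sum_{I\ne J}\frac{\delta_J\delta_I^2}{(z_J-z_I)(1-\ol z_Iz_J)^2}.
\]
The right-hand side is $O(1)$, and the operator on the left differs from the identity by at most $1/2$ on $\ell^\infty$. Hence the system has a solution with $\nm{c}_{\ell^\infty}\lesssim1$,
and then $A=-f''/f=-(f'/f)'-(f'/f)^2$ is analytic. Outside the discs $\Delta(z_I,1)$, $I\in\FF$, termwise estimates give $\delta^2|A|\lesssim\sigma+\sigma^2\lesssim\sigma$.
Inside them $\sigma\asymp1$, and the same bound holds by the maximum principle. Cauchy's estimates yield $\delta^{2+j}|A^{(j)}|\lesssim\sigma$ for $j\le k$.
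Differentiating \eqref{eq:de2} $k-2$ times, we see that $f$ solves an equation \eqref{eq:dek} with $\delta^{k-j}|A_j|\lesssim\sigma$. By \eqref{eq:sigma}, $\nm{\mu_A}\lesssim L$.

\emph{The growth.} Every term of $g$ has positive real part in $\D$, and the real part of the term indexed by $I$ is at least an absolute constant $c_0>0$ on $I$.
The arcs of $\FF$ of generation $nL$ have total length $2^{-n}$, and all their ancestors are in $\FF$. On these arcs, $\re g\ge c_0nL$ almost everywhere.
As $2^{-n}e^n\to\infty$, we get $Be^g\notin H^s$ for $s=1/(c_0L)$.
On the other hand, $\delta|h'|\lesssim\sigma$ and \eqref{eq:sigma} give $\nm{h}_{\BMOA}\lesssim\sqrt L$. By the John-Nirenberg inequality,
$e^{-h}\in H^{c_1/\sqrt L}$ for an absolute $c_1>0$, and so $e^{-h}\in H^{2s}$ when $L$ is large. Since $Be^g=fe^{-h}$, H\"older's inequality shows that $f\notin H^{2s}$.
\end{proof}

\begin{remark}
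The order $p$ in Corollary~\ref{cor:question} is not caused by the coefficient $1$ in front of $|f(0)|^p+|f'(0)|^p$.
If \eqref{eq:question} holds with any finite coefficient there, then the argument leading to \eqref{eq:apriori} places all solutions of \eqref{eq:de2} in $H^p$
as soon as $C(p)\nm{\mu_A}$ is below an absolute constant. The examples above, with $k=2$, again force $C(p)\gtrsim p$ for $0<p\le2$.
\end{remark}


\section{Factorization of solutions}\label{sec:fact}

Let $\CC_0=H^\infty$, and for $n\in\N$ let $\CC_n$ consist of those $h\in\HH(\D)$ for which $|h|^2\delta^{2n-1}dm$ is a Carleson measure.
Then $g\in\BMOA$ if and only if $g'\in\CC_1$ \cite[Chapter~VI]{Ga}. By subharmonicity and Cauchy's estimates,
$\delta^n|h|$ is bounded and $h'\in\CC_{n+1}$ whenever $h\in\CC_n$, $n\ge1$. Hence $\CC_n\CC_l\subset\CC_{n+l}$ for $n,l\ge0$.

We also need the following classical facts on a Blaschke product $B$ with uniformly separated zeros \cite[Chapters~VII and~X]{Ga}.
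Every bounded function on its zero set is the restriction of a function in $H^\infty$. The function $|B|+\delta|B'|$ is bounded away from zero in $\D$,
and $|B|$ is bounded away from zero outside the hyperbolic discs of any fixed radius about the zeros.

\begin{proof}[Proof of Theorem~\ref{th:fact}]
Let $f$ be a non-trivial solution of \eqref{eq:dek} with $\nm{\mu_A}<\infty$. By Theorem~\ref{th:sep}(ii), $f=Be^g$, where $B=B_1\cdots B_{k-1}$ is as claimed and $g\in\HH(\D)$.
By Lemma~\ref{lem:bol}, there is $0<p\le2$ such that \eqref{eq:apriori} holds for all the functions $h_a$, $a\in\D$. Let
\[
  F_a(z)=\frac{h_a(z)}{B(\vp_a(z))}=(1-\ol az)^{k-1}e^{g(\vp_a(z))}.
\]
Division by a Blaschke product preserves the $H^p$ norm. So, with constants independent of $a$,
\[
  \nm{F_a}_{H^p}=\nm{h_a}_{H^p}\lesssim\nm{P_{h_a}}_{H^2}\lesssim\max_{|z|\le1/2}|h_a|\le\max_{|z|\le1/2}|F_a|.
\]
The zero-free functions $F_a/\nm{F_a}_{H^p}$ thus form a normal family, none of whose limits vanishes identically. By Hurwitz's theorem, $\nm{F_a}_{H^p}\lesssim|F_a(0)|$.
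The harmonic function $u_a=\log|F_a/F_a(0)|$ vanishes at the origin, and hence
\[
  \MM_r[|u_a|]=2\MM_r[u_a^+]\le\frac2p\,\nm{F_a/F_a(0)}_{H^p}^p\lesssim1.
\]
Since $\log|1-\ol az|$ has uniformly bounded $L^1$ means, so does $\re(g\circ\vp_a-g(a))$. Kolmogorov's theorem on conjugate functions gives
$\sup_{a\in\D}\nm{g\circ\vp_a-g(a)}_{H^{1/2}}<\infty$, and by Baernstein's theorem \cite{Ba} this condition is equivalent to $g\in\BMOA$.

Conversely, let $f=Be^g$ with $B=B_1\cdots B_{k-1}$ as in the statement. Constants may now depend on the factors $B_i$. At each zero $w$ of $B$ there is an index $j=j(w)$ such that
\begin{equation}\label{eq:lower}
  \delta(w)^j|B^{(j)}(w)|\gtrsim1,\qquad1\le j\le k-1.
\end{equation}
Otherwise there would be zeros $w_n$ for which the functions $B_i\circ\vp_{w_n}$ converge locally uniformly to functions $b_i$, whose product vanishes to order at least $k$ at the origin.
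This is impossible, because $|b_i(0)|+|b_i'(0)|>0$ for each $i$.

Fix $i$ and $h\in\CC_k$. By \eqref{eq:lower}, we can choose $\phi_1,\dots,\phi_{k-1}\in H^\infty$ such that, at each zero $w$ of $B_i$,
\[
  \phi_j(w)=\frac{h(w)}{B_i'(w)^{k-j}B^{(j)}(w)}\quad\text{if }j=j(w),\qquad\phi_j(w)=0\quad\text{otherwise}.
\]
The function $h-\sum_j\phi_j(B_i')^{k-j}B^{(j)}$ belongs to $\CC_k$ and vanishes at the zeros of $B_i$, so it equals $B_i\widetilde h$ for some $\widetilde h\in\HH(\D)$.
In fact $\widetilde h\in\CC_k$. Indeed, $|B_i|\gtrsim1$ outside small disjoint hyperbolic discs of equal radius about the zeros $w$. In these discs
$\delta^k|\widetilde h|\lesssim1$ by the maximum principle, so each of them carries a mass $O(\delta(w))$, and these masses form a Carleson measure by uniform separation.
We have shown that
\[
  h=\sum_{j=1}^{k-1}a_jB^{(j)}+B_i\widetilde h,\qquad a_j\in\CC_{k-j},\quad\widetilde h\in\CC_k.
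\]

Apply this decomposition to $h=B^{(k)}$ with $i=1$, then to the resulting $\widetilde h$ with $i=2$, and so on. After $k-1$ steps we obtain
$B^{(k)}=\sum_{j=0}^{k-1}a_jB^{(j)}$ for some $a_j\in\CC_{k-j}$. Finally, substitute $B=fe^{-g}$ and multiply by $e^g$.
Since $e^g(e^{-g})^{(n)}\in\CC_n$ for all $n\ge0$, the Leibniz rule shows that $f$ solves \eqref{eq:dek} with $A_j\in\CC_{k-j}$. This means that $\nm{\mu_A}<\infty$.
\end{proof}


\end{document}
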